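\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Da}{{\rm Da}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Onset of filament oscillations in a one-dimensional model\\ of strained excitable flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Simulations of the FitzHugh--Nagumo filament model for stirred excitable media have shown that a steady filament can start to pulsate when the Damk\"ohler number $\Da$ is increased. Here we prove that this happens for every sufficiently small time-scale ratio $\epsilon$, throughout the excitable range of the other parameters. The filament loses stability in a supercritical Hopf bifurcation, from which a stable oscillating filament emerges. We obtain an explicit two-term law for the threshold, with leading behavior $\Da_H\sim 2T/(\epsilon\log\epsilon^{-1})$, and show that the frequency at onset is asymptotically proportional to $\epsilon^{5/9}\Da_H$.
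\end{abstract}

\section{Introduction}

A chaotic flow draws a patch of reacting fluid into long, thin filaments, and the fate of the reaction depends largely on the concentration profile across them. For excitable kinetics, a one-dimensional equation for this profile accounts for several transitions seen in two-dimensional flows \cite{N01,NLHP}. Hern\'andez-Garc\'{\i}a, L\'opez and Neufeld \cite{HLN} followed its stable solutions numerically for one set of FitzHugh--Nagumo parameters. They found a Hopf bifurcation at $\Da\approx77.1$, beyond which the filament pulsates. Menon and Gottwald \cite{MG} later explored the saddle-node and Hopf bifurcations of the strained excitable filament in two parameters, by simulation and by an approximate reduction based on test functions. For the scalar bistable model, the large-$\Da$ asymptotics of the steady states were derived by Cox and Gottwald \cite{CG}. We know of no proof that oscillating filaments exist, and of no asymptotic law for their threshold or frequency.

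In this paper we supply the proof and both laws, and we determine the direction of the bifurcation. The mechanism is as follows. Fluid that enters the filament needs a time close to $\frac12\log\Da$ to reach the center, and it accumulates inhibitor on the way. When the central concentration reaches the knee of the activator nullcline, a thin layer forms there, and the activator equation acquires a slowly growing localized mode. The inhibitor produced by this mode diffuses away and feeds back with a phase lag of $\pi/4$. This turns the growth into an oscillation.

Several of our tools come from other problems. The energy identity for activator--inhibitor systems is the one used by Yanagida \cite{Y}. Reduction to a scalar characteristic equation is in the spirit of Nishiura and Fujii \cite{NF}, and of the work of Nishiura and Mimura \cite{NM} on oscillating interfaces; here, however, the interfaces stay stable. An inner equation of the type $W''=W^2-s^2$ occurs in problems with exchange of stabilities \cite{KS}. Hopf bifurcations have also been analyzed for a heterogeneous FitzHugh--Nagumo medium without flow \cite{A}, and for an ordinary differential equation coupled to a diffusing field \cite{PS}, where a square root likewise enters the characteristic equation.

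\section{The one-dimensional model and its oscillation threshold}

Let $u$ and $v$ be the activator and the inhibitor. Write $D=\Da$ and $\delta=\epsilon D$. The model of \cite{HLN} is
\begin{equation}\label{model}
u_t=Lu+D\,(f(u)-v),\qquad v_t=Lv+\delta\,(u-\gamma v),\qquad L=\partial_x^2+x\partial_x ,
\end{equation}
with $f(u)=u(a-u)(u-1)$ and $0<a<1/2$. The local maximum of $f$, which we call the knee, is at
\[
u_*=\tfrac13(1+a+b),\qquad v_*=f(u_*),\qquad b=\sqrt{1-a+a^2},
\]
and $f(u_*+w)=v_*-bw^2-w^3$. We assume
\[
\gamma\ge0,\qquad g_*:=u_*-\gamma v_*>0 .
\]
This holds whenever the origin is the only equilibrium of the kinetics.

For $v\le v_*$ let $h(v)\ge u_*$ solve $f(h)=v$, and put $h(v)=u_*$ for $v>v_*$. Define
\begin{equation}\label{T}
g(v)=h(v)-\gamma v,\qquad \Theta(v)=\int_0^v\frac{ds}{g(s)},\qquad
T=\Theta(v_*)=\int_{u_*}^1\frac{-f'(u)\,du}{u-\gamma f(u)} .
\end{equation}
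Thus $T$ is the duration of the excited phase on the slow time scale. The bistable front
\[
U(z)=(1+e^{z/\sqrt2})^{-1},\qquad c=(1-2a)/\sqrt2,
\]
solves $U''+cU'+f(U)=0$. We put $Y=c\sqrt D$.

We work in $H=L^2(\mathbb R,e^{x^2/2}dx)$, with norm $\|\cdot\|$, Hermitian product $\langle\cdot,\cdot\rangle$ and bilinear pairing $(\cdot,\cdot)$. The substitution $\tilde\phi=e^{x^2/4}\phi$ turns $-L$ into the harmonic oscillator $-\partial_x^2+x^2/4+1/2$, whose eigenvalues are $1,2,3,\dots$. Functions in the form domain $\cV$ are $O(e^{-x^2/4})$, and $\cV$ is an algebra. Hence \eqref{model} defines a smooth local semiflow on $\cV\times\cV$ \cite{Henry}. Stability refers to this space, and perturbations need not be even.

The linearization at a steady state has compact resolvent and reads
\[
\cL(\phi,\psi)=(A\phi-D\psi,\ \delta\phi-B\psi),\qquad A=L+Df'(u),\qquad B=-L+\gamma\delta .
\]
We denote the largest eigenvalue of the self-adjoint operator $A$ by $\mu$, and its positive normalized eigenfunction by $\phi_0$.

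The central layer has amplitude and width
\begin{equation}\label{scales}
\sigma=\Big(\frac{\epsilon g_*}{2b^2}\Big)^{1/3},\qquad \ell=(bD\sigma)^{-1/2}.
\end{equation}
It is described by a problem with no adjustable parameter: find $P\in\mathbb R$ and functions $W,\Phi$ on $\mathbb R$ such that
\begin{equation}\label{inner}
W''=W^2-s^2-P,\quad \lim_{|s|\to\infty}\frac{W}{|s|}=1,\qquad
\Phi''=2W\Phi,\quad \Phi>0,\quad\int\Phi^2=1 .
\end{equation}
We shall see that \eqref{inner} has exactly one solution. Put $I=\int\Phi$.

\begin{theorem}
Fix $a$ and $\gamma$ as above. There are $D_0,\epsilon_0>0$ such that, for each $0<\epsilon<\epsilon_0$, there is a number $D_H>D_0$ and an analytic branch of even steady filaments of \eqref{model}, defined from $D=D_0$ to beyond $D_H$, with the following properties.
\begin{enumerate}
\item[(i)] The filament is asymptotically stable for $D_0\le D\le D_H$.
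\item[(ii)] At $D_H$ the operator $\cL$ has simple eigenvalues $\pm i\Omega$, and the rest of its spectrum lies in the open left half-plane. The real part of this pair changes from negative to positive at $D_H$, and the first Lyapunov coefficient is negative.
\item[(iii)] For every $D$ slightly above $D_H$, the steady filament is unstable and a small neighborhood of it contains exactly one periodic orbit. This oscillating filament is even in $x$ and exponentially orbitally stable. It shrinks to the steady filament as $D\downarrow D_H$.
\item[(iv)] As $\epsilon\to0$, with $\gamma_E$ denoting Euler's constant,
\begin{align}
&\epsilon D_H\Big[\log\big((1-2a)^2D_H\big)+\gamma_E+o(1)\Big]=2T,\label{law}\\
&\Omega=(1+o(1))\,\tfrac12 I^{4/3}\Big(\frac{2}{bg_*}\Big)^{1/9}\epsilon^{5/9}D_H .\label{freq}
\end{align}
\end{enumerate}
\end{theorem}

\section{Steady filament solutions}

The branch will be obtained by continuation within a class of profiles that we now define. Fix $\eta>0$, small in terms of $a$ and $\gamma$, and let $0\le\delta\le 3T/\log D$. An even steady state is called \emph{admissible} if, for some $X$ with $|X/\sqrt D-c|\le\eta$,
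\begin{enumerate}
\item[(A1)] $u_*-\eta\le u\le1+\eta$ on $[0,Y/2]$;
\item[(A2)] $|u(x)-U(\sqrt D(x-X))|\le\eta$ for $x\ge Y/2$;
\item[(A3)] $\mu\le D^{1/2}$.
\end{enumerate}
All estimates below concern admissible states with $D$ large. The positive constants $C,k,R$ do not depend on the state, and $\asymp$ denotes two-sided bounds with such constants. Limits and $o(1)$ terms are uniform as $D\to\infty$. To prove them we take arbitrary sequences of states and pass freely to subsequences.

With $G=u-\gamma v$, the inhibitor equation gives
\begin{equation}\label{vprime}
v'(x)=-\delta\int_0^xe^{(s^2-x^2)/2}G(s)\,ds .
\end{equation}
We first examine the edges of the filament.

\begin{lemma}\label{front}
For $x\ge0$ we have $|v'|\le C\delta x/(1+x^2)$ and $|v''|\le C\delta$. Moreover,
\[
|v|\le C\delta\Big(1+\log\frac{1+X}{1+x}\Big)\ \text{ on }[0,X],\qquad |v|\le C\delta/D\ \text{ on }[X,\infty).
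\]
One can choose $X$ so that $X/Y\to1$ and $u-U(\sqrt D(x-X))\to0$ uniformly on $x\ge\theta Y$, for each fixed $\theta>0$.
\end{lemma}

\begin{proof}
Let $j(x)=\min(1,e^{-\beta\sqrt D(x-X)})$ with $\beta>0$ small and fixed. Put $n=\sup_{x\ge0}|u|/j$, which is finite. Since $v=\delta B^{-1}u$, the maximum principle gives
\[
|v(x)|\le\delta(-L)^{-1}|u|\le\delta n\int_x^\infty\!\!\int_0^ye^{(s^2-y^2)/2}j(s)\,ds\,dy .
\]
The inner integral is at most $Cj(y)y/(1+y^2)$. Hence $|v|\le C\delta nj/D$ for $x\ge X$.

For $x\ge X+R/\sqrt D$ we have $|u|\le2\eta$, so $-f(u)/u\ge a/2$ and
\[
\big(-L-Df(u)/u\big)j\ge aDj/4 .
\]
Comparison with a multiple of $j$ yields $n\le C+C\delta n/D$, and so $n\le C$. The bounds on $v$ follow. Then $G$ is bounded, and the bounds on the derivatives follow from \eqref{vprime}.

Now rescale by $z=\sqrt D(x-x_0)$ around points with $\theta Y\le x_0\le CY$. Any limit $\hat u$ solves $\hat u''+\hat c\hat u'+f(\hat u)=0$, where $\hat c=\lim x_0/\sqrt D$. For $x_0=X$, the limit stays within $\eta$ of $U$, so it connects the saddles $1$ and $0$. By uniqueness of the bistable front and of its speed \cite{FM}, $\hat c=c$ and $\hat u$ is a translate of $U$. We shift $X$ by $O(D^{-1/2})$ to remove the translation.

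If $\sqrt D|x_0-X|\to\infty$, the limit takes its values in $[u_*-\eta,1+\eta]$ or in $[-\eta,\eta]$. The maximum principle then forces $\hat u\equiv1$ or $\hat u\equiv0$, respectively. Points with $x_0/Y\to\infty$ are covered by $|u|\le Cj$.
\end{proof}

Inside the filament we set $w=u-u_*$ and $p=v_*-v$, so that
\begin{equation}\label{w}
Lw=D\,(bw^2+w^3-p).
\end{equation}
By \eqref{scales}, $\delta\asymp D\sigma^3$ and $\delta\ell^2\asymp\sigma^2$. The next lemma shows that $u$ follows the excited branch $h(v)$, except possibly in a layer of width $\ell$.

\begin{lemma}\label{plateau}
There is a constant $K$ such that $q=(p+K\sigma^2)^{1/2}$ satisfies, on $[0,Y/2]$,
\begin{equation}\label{q}
q(0)\ge\sigma,\qquad q^2-q(0)^2\asymp\delta\log(1+x^2),\qquad |w|\le Cq .
\end{equation}
Either $q\asymp1$ throughout, or $\delta\asymp1/\log D$. For every $\theta>0$ there is $K_\theta$ such that, for $D$ large, $|u-h(v)|\le\theta q$ wherever $q\ge K_\theta\sigma$.
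\end{lemma}

\begin{proof}
\emph{The inhibitor.} Note that $bw^2+w^3\ge bw^2/2$. Integrate \eqref{w} against a nonnegative bump $\chi$ of unit width, using the formal adjoint $L^*\chi=\chi''-(x\chi)'$. This gives $\int p\chi\ge-CD^{-1/2}$. Since $|p'|\le C\delta$, we obtain $p\ge-o(1)$, and therefore $G\ge g_*/2$. By \eqref{vprime}, $p'\asymp\delta x/(1+x^2)$.

If $p(0)\ge v_*/2$, then $p\asymp1$ throughout. Otherwise Lemma \ref{front} implies $\delta\asymp1/\log D$, so both $\sigma$ and $\ell$ are $D^{-1/3+o(1)}$. In this case integrate \eqref{w} against $\chi^4$, where $\chi$ is now a bump of width $\ell$ at the origin. As $|L^*\chi^4|\le CD\sigma\chi^2$,
\[
\int p\chi^4\ge\int\big(\tfrac b2w^2\chi^4-C\sigma|w|\chi^2\big)\ge-C\sigma^2\ell .
\]
On the support of $\chi$ we have $p\le p(0)+C\sigma^2$. Hence $p(0)\ge-C\sigma^2$.

This proves the first two claims in \eqref{q}. In both cases we also obtain
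\begin{equation}\label{q2}
\begin{gathered}
|q'|\le C\delta^{1/2},\qquad |Lq|\le C\delta/q\le CDq^2,\qquad q\ge D^{-1/3-o(1)},\\
q\ge k(\log D)^{-1/2}\ \text{ for }x\ge1,\qquad q\ge k\ \text{ for }x\ge D^{1/4}.
\end{gathered}
\end{equation}

\emph{Upper bound for $w$.} The ratio $w/q$ is bounded at $Y/2$. At an interior positive maximum $\kappa$ of this ratio (the origin counts as interior), $Lw\le\kappa Lq$. Thus $b\kappa^2-1\le C\kappa$, and $w\le Cq$.

\emph{Rescaling.} At points $x_0\ge kY$ the remaining claims follow from Lemma \ref{front}, so let $x_0=o(Y)$. For $m\ge q(x_0)$ put
\[
\hat w(s)=m^{-1}w\big(x_0+s/\sqrt{Dm}\big).
\]
By \eqref{q2}, the rescaled drift $x/\sqrt{Dm}$ tends to zero on bounded $s$-intervals. On these intervals the relative variation of $q$ is $O\big((\sigma/q(x_0))^{3/2}(q(x_0)/m)^{1/2}\big)$.

\emph{Lower bound for $w$.} Suppose that $w/q$ has its minimum $-\kappa$ at $x_0$, with $\kappa\to\infty$. Take $m=\kappa q(x_0)$. The limit satisfies $-1\le\hat w\le0$, $\hat w(0)=-1$ and $\hat w''\ge b\hat w^2/2$ on $\mathbb R$. This is impossible, since a bounded convex function is constant. Thus $|w|\le Cq$.

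\emph{Closeness to $h(v)$.} Suppose that $\sigma/q(x_0)\to0$, and take $m=q(x_0)\to m_0$. The limit is a bounded solution of
\[
\hat w''=F(\hat w):=b\hat w^2+m_0\hat w^3-1,\qquad m_0\hat w\ge-\eta .
\]
Since $Dm\gg D^{1/2}$, condition (A3) gives $-\partial_s^2+F'(\hat w)\ge0$. This excludes periodic and homoclinic solutions, for which $\hat w'$ is a sign-changing zero mode. It also excludes a negative constant, at which $F'<0$. In the allowed range $F$ is convex and has at most two zeros, so conservation of energy excludes a heteroclinic solution. Hence $\hat w$ is the positive zero of $F$. This says that $u-h(v)=o(q)$ at $x_0$.
\end{proof}

Two consequences will be used. First, for a fixed large $K_*$,
\begin{equation}\label{fprime}
-f'(u)=2bw+3w^2\ge kq\qquad\text{wherever }q\ge K_*\sigma .
\end{equation}
Second, $u-h(v)\to0$ uniformly on $[0,Y/2]$. Together with Lemma \ref{front}, this shows that \emph{for large $D$, conditions} (A1), (A2) \emph{and the condition on $X$ hold with strict margins}.

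We can now compute the inhibitor concentration at the center.

\begin{lemma}\label{center}
$2\Theta(v(0))=\delta\big[\log((1-2a)^2D)+\gamma_E+o(1)\big]$. In particular, $\delta\log D\le2T+o(1)$.
\end{lemma}

\begin{proof}
Let $y=u-h(v)$. We claim that
\begin{equation}\label{yint}
\int_0^X\frac{|y|}{1+x}\,dx\to0 .
\end{equation}
The intervals $[0,2]$ and $[Y/4,X]$ contribute $o(1)$ by Lemmas \ref{front} and \ref{plateau}.

On $[1,Y/2]$ we have $p\asymp q^2$ and $y=o(q)$. Also $|Lh(v)|\le C\delta/q+C\delta^2/q^3\le C$. Since $Lu=D(f(h(v))-f(u))$, Kato's inequality gives
\[
L|y|\ge kDq|y|-C .
\]
Integrate this against $\chi/x$, where $\chi$ is a cutoff supported in $[1,Y/2]$ and equal to $1$ on $[2,Y/4]$. The function $L^*(\chi/x)=(\chi/x)''-\chi'$ is bounded in $L^1$. Hence $\int|y|\chi/x\le C(\log D)^{3/2}/D$, which proves \eqref{yint}.

By \eqref{vprime},
\[
\Theta(v(0))-\Theta(v(X))=\delta\int_0^X\!\!\int_0^xe^{(s^2-x^2)/2}\,\frac{g(v(s))+y(s)}{g(v(x))}\,ds\,dx .
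\]
The function $g$ is H\"older continuous with exponent $1/2$, and it is bounded below on the range of $v$. The last fraction therefore differs from $1$ by at most
\[
C|y(s)|+C\big(\delta(x-s)/(1+s)\big)^{1/2}.
\]
The first term contributes $o(1)$ to the double integral, by Fubini's theorem and \eqref{yint}. The second contributes at most $C\delta^{1/2}\int_0^X(1+x)^{-2}dx$. Finally, $\Theta(v(X))=O(\delta/D)$ and
\[
\int_0^X\!\!\int_0^xe^{(s^2-x^2)/2}ds\,dx=\int_0^\infty e^{-t^2/2}\,\frac{1-\cos Xt}{t}\,dt
=\tfrac12\big[\log(2X^2)+\gamma_E\big]+o(1).
\]
The formula follows because $2X^2\sim(1-2a)^2D$. The inequality follows from $v(0)\le v_*+o(1)$.
\end{proof}

The continuation will start from the filament without inhibitor.

\begin{lemma}\label{start}
For $\delta=0$ and all large $D$, an admissible state exists.
\end{lemma}

\begin{proof}
Here $v=0$. Put $X^\pm=Y\pm1$ and define the even functions
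\[
u^\pm=U(\sqrt D(x-X^\pm))-U(\sqrt D(x+X^\pm))\pm1/D .
\]
For $x\ge0$, up to exponentially small terms,
\[
D^{-1}Lu^\pm+f(u^\pm)=\frac{x-Y}{\sqrt D}\,U'+f(U\pm1/D)-f(U),
\]
where $U$ is evaluated at $z=\sqrt D(x-X^\pm)$. For $|z|\le R$ the first term has sign $\mp$ and size at least $kD^{-1/2}$, so it dominates. For $|z|\ge R$ the difference of the $f$-terms has sign $\mp$ and size at least $k/D$, while the first term either has that sign or is exponentially small. So $u^+$ is a supersolution and $u^-$ is a subsolution.

The solution of the scalar equation starting from $\max(u^-,0)$ increases with time and stays below $u^+$. It is even and nonincreasing in $|x|$. For $x>Y+2$ we have $f(u)\le0$, so the solution stays below a fixed multiple of $e^{-x^2/2}$. It therefore converges to a steady state $u\in\cV$. This state has $\mu\le0$. Otherwise the positive quantity $\langle u-u(t),\phi_0\rangle$ would eventually grow.

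Choose $X$ with $u(X)=1/2$. Then $|X-Y|\le2$. Any limit of $u(X+z/\sqrt D)$ is a monotone solution of the equation for $U$, equal to $1/2$ at the origin. It must leave the saddle $1$, so it equals $U$. Monotonicity makes the convergence uniform on $x\ge0$, which gives (A1) and (A2).
\end{proof}

\section{Bifurcation behavior at large Da}

We first study the activator operator $A$. Define
\[
\fa[\phi]=-\langle A\phi,\phi\rangle,\qquad
\|\phi\|_1^2=\|\phi\|^2+\int_{|x|<Y/4}\big(|\tilde\phi'|^2+Dq|\tilde\phi|^2\big)dx .
\]
We also need
\[
\|F\|_{-1}^2=\int_{|x|<Y/4}\frac{|\tilde F|^2}{Dq}\,dx+\int_{|x|>Y/4}|\tilde F|^2dx ,
\]
for which $|\langle F,\phi\rangle|\le\|F\|_{-1}\|\phi\|_1$.

\begin{lemma}\label{opA}
Suppose that $\mu\ge0$. Then $p(0)=O(\sigma^2)$ and $\delta\asymp1/\log D$. Problem \eqref{inner} has a unique solution, and
\[
w(\ell s)/\sigma\to W(s),\qquad \ell^{1/2}\phi_0(\ell s)\to\Phi(s)
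\]
locally uniformly. For some fixed $\beta>0$,
\begin{equation}\label{agmon}
\|\phi_0\|_1+\|e^{\beta\min(|x|,1)/\ell}\phi_0\|_1\le C/\ell ,
\end{equation}
and
\begin{equation}\label{gap}
\fa[\phi]\ge k\|\phi\|_1^2\qquad\text{for all }\phi\perp\phi_0 .
\end{equation}
\end{lemma}

\begin{proof}
\emph{The edges are stable.} Let $A_e$ be the Dirichlet realization of $A$ on $x>Y/4$. In the variable $z=\sqrt D(x-X)$, the operator $-A_e/D$ is unitarily equivalent to a Schr\"odinger operator. Its potential is at least $k$ for $|z|\ge R$, and it converges locally uniformly to $c^2/4-f'(U)$. The limit operator has the simple, isolated lowest eigenvalue $0$, with eigenfunction $e^{cz/2}U'$. Hence the second eigenvalue of $-A_e$ is at least $kD$.

To locate the first eigenvalue, differentiate the steady equations:
\[
(A+1)u'=Dv',\qquad (B-1)v'=\delta u' .
\]
On odd functions $B\ge2$. The harmonic oscillator estimate $\|x^2\psi\|\le C\|B\psi\|$ then gives $\|x^2v'\|\le C\delta\|u'\|$. So the norm of $Dv'$ on $x>Y/4$ is at most $C\delta\|u'\|$.

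Let $\chi$ rise from $0$ at $Y/4$ to $1$ at $Y/2$. On $|x|\le Y/2$ we have $|u'|\le C\sqrt D$ and $|u''|\le CD$, whereas $|u'|\ge k\sqrt D$ within $D^{-1/2}$ of $X$. Because of the weight $e^{x^2/2}$, all terms supported in $|x|\le Y/2$ are exponentially small relative to $\|\chi u'\|$. Thus
\[
\|(A+1)\chi u'\|=o(\|\chi u'\|).
\]
The first eigenvalue of $-A_e$ is therefore $1+o(1)$. The same holds on $x<-Y/4$.

\emph{Localization.} Take $\chi_1^2+\chi_2^2=1$, with $\chi_1=1$ on $|x|\le Y/4$ and $\chi_1=0$ on $|x|\ge Y/2$. Then
\begin{equation}\label{ims}
\fa[\phi]=\fa[\chi_1\phi]+\fa[\chi_2\phi]+O(D^{-1})\|\phi\|^2,\qquad \fa[\chi_2\phi]\ge\tfrac12\|\chi_2\phi\|^2 .
\end{equation}
If $q(0)\ge K_*\sigma$, then \eqref{fprime} gives $\fa[\phi]\ge k\|\phi\|_1^2$ for all $\phi$, and so $\mu<0$. Hence $q(0)<K_*\sigma$. This gives $p(0)=O(\sigma^2)$ and $\delta\asymp1/\log D$.

By \eqref{q}, we now have $q\asymp\sigma(1+|x|/\ell)$ for $|x|\le1$, and \eqref{fprime} holds for $R\ell\le|x|\le Y/2$. Consequently
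\begin{equation}\label{coer}
k\|\phi\|_1^2\le\fa[\phi]+C\ell^{-2}\int_{|x|<R\ell}|\tilde\phi|^2dx .
\end{equation}
For bounded Lipschitz $\zeta$ we have
\[
\fa[\zeta\phi_0]=\|\zeta'\phi_0\|^2-\mu\|\zeta\phi_0\|^2 .
\]
Insert $\zeta=1$ and $\zeta=e^{\beta\min(|x|,1)/\ell}$ in \eqref{coer}. Since $Dq\ge k\ell^{-2}$, the term $\|\zeta'\phi_0\|^2$ can be absorbed on the left when $\beta$ is small. This proves \eqref{agmon}.

\emph{The inner limit.} On the scale $\ell$ we have $G\to g_*$. By \eqref{vprime} and \eqref{scales},
\[
p(\ell s)/(b\sigma^2)\to P+s^2
\]
along a subsequence, for some $P$. By \eqref{w} and Lemma \ref{plateau}, $w(\ell s)/\sigma$ converges to a solution $W$ of the first half of \eqref{inner}. The operator $-\ell^2A$ converges locally to $-\partial_s^2+2W$, and $\ell^2\mu\to0$ by (A3). By \eqref{agmon}, no mass of $\ell^{1/2}\phi_0(\ell s)$ is lost, so its limit $\Phi$ completes a solution of \eqref{inner}.

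Given two solutions of \eqref{inner}, the difference $Z=W_2-W_1$ satisfies $Z''-2W_1Z=Z^2-(P_2-P_1)$. Integration against the rapidly decaying function $\Phi_1$ gives
\[
(P_2-P_1)\int\Phi_1=\int Z^2\Phi_1\ge0 .
\]
Exchanging the indices gives $P_1=P_2$, and then $Z=0$. This proves uniqueness.

\emph{The gap.} If \eqref{gap} fails, there are $\phi\perp\phi_0$ with $\|\phi\|_1=1$ and $\fa[\phi]\le o(1)$. The functions $\ell^{-1/2}\tilde\phi(\ell s)$ are bounded in $H^1$ and in $L^2((1+|s|)ds)$ on $|s|<1/\ell$. By \eqref{coer}, their weak limit $\Psi$ is nonzero. By \eqref{ims}, \eqref{fprime} and lower semicontinuity, $\int(|\Psi'|^2+2W|\Psi|^2)\le0$. So $\Psi$ is a multiple of the ground state $\Phi$. But \eqref{agmon} lets the orthogonality pass to the limit, giving $\int\Psi\Phi=0$. This is a contradiction.
\end{proof}

We turn to the full system. An eigenpair of $\cL$ satisfies
\begin{equation}\label{energy}
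\Re\lambda\,\big(\delta\|\phi\|^2+D\|\psi\|^2\big)=-\delta\,\fa[\phi]-D\langle B\psi,\psi\rangle .
\end{equation}
Hence the filament is linearly stable when $\mu<0$. (For $\delta=0$ this is immediate, since $\cL$ is triangular.)

Now let $\mu\ge0$. Eliminating $\psi$ leaves the operator
\[
M(\lambda)=\lambda-A+D\delta(\lambda+B)^{-1}.
\]
Let $Q$ be the orthogonal projection onto $\phi_0^\perp$, and put
\[
\cR_\lambda=Q(\lambda-A)^{-1}Q,\qquad S_\lambda=\lambda+B+D\delta\cR_\lambda .
\]
For $\Re\lambda\ge0$, the operators $S_\lambda$ and $QM(\lambda)Q$ are strictly accretive and hence invertible, the latter on $\phi_0^\perp$.

The equation $QM(\lambda)\phi_\lambda=0$ with $\phi_\lambda=\phi_0+r_\lambda$ and $r_\lambda\perp\phi_0$ has the solution $r_\lambda=-D\delta\cR_\lambda S_\lambda^{-1}\phi_0$. The Schur complement is
\[
E(\lambda)=\langle M(\lambda)\phi_\lambda,\phi_0\rangle=\lambda-\mu+J(\lambda),\qquad
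J(\lambda)=D\delta\langle S_\lambda^{-1}\phi_0,\phi_0\rangle .
\]
Since $M$ is symmetric for the bilinear pairing,
\begin{equation}\label{schur}
M(\lambda)^{-1}=Q(QM(\lambda)Q)^{-1}Q+\frac{(\,\cdot\,,\phi_\lambda)\,\phi_\lambda}{E(\lambda)} .
\end{equation}
Wherever this reduction applies, the eigenvalues of $\cL$, with multiplicities, are the zeros of $E$.

The natural frequency scale is
\begin{equation}\label{omega}
\omega=\tfrac12(D\delta\ell I^2)^{2/3}=\tfrac12I^{4/3}\Big(\frac2{bg_*}\Big)^{1/9}\epsilon^{5/9}D .
\end{equation}
When $\mu\ge0$ we have $\omega=D^{4/9+o(1)}$, whereas $\ell^{-2}=D^{2/3+o(1)}$.

\begin{lemma}\label{spec}
Suppose that $\mu\ge0$. Then $E(0)\ge D^{2/3-o(1)}$ and $J(0)=o(\ell^{-2})$. In particular, $\cL$ is invertible.

Suppose in addition that $\mu/\omega\to\nu\in[0,2]$. Then $\cL$ has a simple pair $\Lambda,\bar\Lambda$ with $\Lambda/\omega\to z_\nu$ and $\Im z_\nu>0$, and no other eigenvalue with $\Re\lambda\ge0$. The sign of $\Re z_\nu$ is that of $\nu-1$, and $z_1=i$.
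\end{lemma}

\begin{proof}
On $|x|<Y/4$ we have $q\ge k\delta^{1/2}\min(1,\ell+|x|)$. Elsewhere $D\le Cx^2$. So \eqref{gap} gives
\[
D\delta\langle\cR_0\psi,\psi\rangle\le CD\delta\|\psi\|_{-1}^2
\le C\delta^{1/2}\big(\|\tilde\psi\|_\infty^2\log D+\langle B\psi,\psi\rangle\big).
\]
Let $|\arg\lambda|\le3\pi/4$ or $\lambda=0$, and put $N=|\lambda|+B$. We use
\[
\|\tilde\psi\|_\infty^2\le C(1+|\lambda|)^{-1/2}\langle N\psi,\psi\rangle,\qquad |\lambda+t|\ge k(|\lambda|+t)\quad(t\ge0).
\]
The spectral theorem then yields
\begin{equation}\label{pert}
\|N^{-1/2}D\delta\cR_\lambda N^{-1/2}\|\le C\delta^{1/2}\Big(1+\frac{\log D}{(1+|\lambda|)^{1/2}}\Big).
\end{equation}

\emph{Low frequencies.} By Lemma \ref{opA}, $\tilde\phi_0/(\ell^{1/2}I)$ tends to the Dirac mass in $H^{-1}(\mathbb R)$. Thus $\langle B^{-1}\phi_0,\phi_0\rangle\asymp\ell$. As $S_0\ge B$,
\[
J(0)\le CD\delta\ell\asymp\delta^{1/2}\ell^{-2}=o(\ell^{-2}).
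\]
If $\Re\lambda\ge0$ and $|\lambda|\le\log^2D$, then $\|B^{-1/2}S_\lambda B^{-1/2}\|\le C\log^2D$ by \eqref{pert}. With $\psi=S_\lambda^{-1}\phi_0$ we obtain
\[
\Re J(\lambda)\ge D\delta\|B^{1/2}\psi\|^2\ge\frac{kD\delta\,\|B^{-1/2}\phi_0\|^2}{\log^4D}=D^{2/3-o(1)} .
\]
This is much larger than $\mu\le D^{1/2}$. So $E$ has no zero in this region, and the first assertions follow.

\emph{Higher frequencies.} For $|\lambda|\ge\log^2D$ in the sector, the right side of \eqref{pert} is $o(1)$. So $S_\lambda$ is invertible, the Schur reduction extends to this region, and
\begin{equation}\label{J}
\frac{J(\lambda)}{D\delta}=\langle(\lambda+B)^{-1}\phi_0,\phi_0\rangle+o\big(\langle N^{-1}\phi_0,\phi_0\rangle\big).
\end{equation}
Assume also that $|\lambda|\le D^{3/5}$, and rescale $x=\xi/\sqrt{|\lambda|}$. The forms of $(\lambda+B)/|\lambda|$ are uniformly coercive in $H^1$ after multiplication by $e^{-i\arg\lambda/2}$. They converge locally to the form of $e^{i\arg\lambda}-\partial_\xi^2$. Since $|\lambda|\ell^2\to0$, the normalized source still tends to a Dirac mass in $H^{-1}$. The solutions therefore converge weakly to the free Green function, and
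\[
\langle(\lambda+B)^{-1}\phi_0,\phi_0\rangle=(1+o(1))\,\frac{\ell I^2}{2\sqrt\lambda}.
\]
This applies also with $|\lambda|$ in place of $\lambda$. Hence
\begin{equation}\label{Jas}
J(\lambda)=(1+o(1))\sqrt2\,\omega^{3/2}\lambda^{-1/2}.
\end{equation}
For $|\lambda|\ge D^{3/5}$, equation \eqref{J} and the monotonicity of $N^{-1}$ in $|\lambda|$ give $J=o(\omega)$.

\emph{The zeros.} If $\mu/\omega\to\nu$, these estimates show that every zero with $\Re\lambda\ge0$ has $|\lambda|\asymp\omega$. They also show that
\begin{equation}\label{Elim}
E(\omega z)/\omega\to E_\nu(z):=z-\nu+\sqrt2\,z^{-1/2}
\end{equation}
uniformly on compact subsets of the punctured sector.

The zeros of $E_\nu$ are $z=\zeta^2$, where $\zeta^3-\nu\zeta+\sqrt2=0$ and $\Re\zeta>0$. For $0\le\nu\le2$ this cubic has one negative root $-2r$ and a nonreal pair $r\pm it$, with
\[
\nu=3r^2-t^2,\qquad 2r(r^2+t^2)=\sqrt2 .
\]
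So $E_\nu$ has exactly two zeros. They are simple, and $|\arg z|\le2\pi/3$. Moreover
\[
\nu=4r^2-\frac1{\sqrt2\,r},\qquad \Re z=2r^2-\frac1{\sqrt2\,r}.
\]
Both expressions increase with $r$, and $r=1/\sqrt2$ gives $\nu=1$ and $z=\pm i$. Hurwitz's theorem completes the proof.
\end{proof}

It remains to find the direction of the bifurcation. At a simple imaginary pair, the flow on the center manifold has the normal form
\[
\dot Z=i\Omega Z+\Gamma Z|Z|^2+\cdots
\]
\cite{Henry,Kuz}. The first Lyapunov coefficient has the sign of $\Re\Gamma$.

\begin{lemma}\label{lyap}
If $0\le\mu\le2\omega$ and $\Lambda=i\Omega$ is imaginary, then $\Re\Gamma<0$.
\end{lemma}

\begin{proof}
By Lemma \ref{spec}, $\mu/\omega\to1$ and $\Omega/\omega\to1$. Let $\phi=\phi_{i\Omega}$ be the activator component of the eigenvector. The nonlinearity acts only in the activator equation, and for a perturbation $y$ it equals $D(\frac12f''(u)y^2-y^3)$.

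The activator block of $(\lambda-\cL)^{-1}$ is $M(\lambda)^{-1}$. By the residue of \eqref{schur}, a forcing $F$ in the activator equation projects onto the eigenvector with coefficient $(F,\phi)/E'(i\Omega)$. Put $F_0=f''(u)|\phi|^2$ and $F_2=f''(u)\phi^2$. The standard formula for the cubic coefficient \cite{Kuz} becomes
\begin{equation}\label{Gamma}
E'(i\Omega)\,\Gamma=-3D(\phi^2,|\phi|^2)+D^2\big(F_2,M(0)^{-1}F_0\big)+\tfrac12D^2\big(F_0,M(2i\Omega)^{-1}F_2\big).
\end{equation}

For $\lambda\in\{0,i\Omega,2i\Omega\}$, take the real part of $\langle M(\lambda)\phi_\lambda,\phi_\lambda\rangle=E(\lambda)$. With \eqref{gap}, this gives
\[
k\|r_\lambda\|_1^2\le\fa[r_\lambda]\le\Re J(\lambda)=o(\ell^{-2}).
\]
On $|x|<Y/4$ we have $Dq\ge k\ell^{-2}$. There, consequently, $\tilde r_\lambda$ is $o(1)$ in $L^2$ and $o(\ell^{-1/2})$ in $L^\infty$. By \eqref{agmon}, $\tilde\phi$ is $O(1)$ and $O(\ell^{-1/2})$ in these norms.

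On the whole line, $\|\tilde\phi'\|_{L^2}^2\le\fa[\phi]+CD\|\phi\|^2$, so $\|\tilde\phi\|_\infty$ is bounded by a power of $D$. Thus $\phi=e^{-x^2/4}\tilde\phi$ is exponentially small on $|x|\ge Y/4$.

Write $I_3=\int\Phi^3$. These bounds and Lemma \ref{opA} give, for $j=0,2$,
\[
|(\phi^2,|\phi|^2)|\le C/\ell,\qquad \|F_j\|_{-1}^2\le C\ell,\qquad
(F_j,\phi_\lambda)=-(1+o(1))\,2bI_3\,\ell^{-1/2}.
\]
In the last estimate we used $|(F_j,r_\lambda)|\le\|F_j\|_{-1}\|r_\lambda\|_1=o(\ell^{-1/2})$.

Now insert \eqref{schur} in \eqref{Gamma}. By \eqref{gap} and accretivity, the terms containing $(QMQ)^{-1}$ are at most $CD^2\|F_0\|_{-1}\|F_2\|_{-1}$. Therefore
\[
E'(i\Omega)\,\Gamma=(1+o(1))\frac{2b^2I_3^2D^2}{\ell\,E(2i\Omega)}+O\Big(\frac D\ell+D^2\ell+\frac{D^2}{\ell E(0)}\Big).
\]
The relative sizes of the three errors are $\omega/D$, $\omega\ell^2$ and $\omega/E(0)$, and all tend to zero. By \eqref{Elim},
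\[
\Gamma=\frac{2b^2I_3^2D^2}{\ell\omega}\Big(\frac1{E_1'(i)E_1(2i)}+o(1)\Big).
\]
Finally $E_1'(i)=(3+i)/2$ and $E_1(2i)=2i-1+(1-i)/\sqrt2$. Their product has real part $\sqrt2-5/2<0$.
\end{proof}

\begin{proof}[Proof of the Theorem]
\emph{Continuation.} Fix $D_0$ so large that the preceding estimates apply for $D\ge D_0$. By Lemmas \ref{center} and \ref{opA}, every admissible state with $\mu\ge0$ satisfies $\Theta(v(0))=T+O(\sigma^2)$. Since $\sigma^2=o(\delta)$, it follows that
\begin{equation}\label{crit}
\delta\big[\log((1-2a)^2D)+\gamma_E+o(1)\big]=2T .
\end{equation}
Let $\epsilon D_0\log D_0\le T$. Start from the state of Lemma \ref{start} at $D=D_0$, and raise $\delta$ from $0$ to $\epsilon D_0$. By \eqref{crit}, $\mu<0$ on this part of the path. Then raise $D$, keeping $\delta=\epsilon D$.

At every admissible state $\cL$ is invertible, by \eqref{energy} or Lemma \ref{spec}. The analytic implicit function theorem therefore continues the branch locally.

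Admissible states with bounded $D$ form a compact set in $\cV\times\cV$. Indeed,
\[
\langle-Lu,u\rangle=D\langle f(u),u\rangle-D\delta\langle B^{-1}u,u\rangle ,
\]
and $uf(u)\le0$ for $|x|\ge X+R/\sqrt D$. So $u$ is bounded in $\cV$. The equations then bound $u$ and $v$ in the domain of $L$, which embeds compactly in $\cV$.

Conditions (A1), (A2) and the condition on $X$ always hold with strict margins. By Lemma \ref{center}, $\delta\log D$ stays below $3T$, which also keeps $D$ bounded for fixed $\epsilon$. The branch must therefore reach a state with $\mu=D^{1/2}$. In particular, admissible states with $\mu\ge0$ exist for arbitrarily large $D$, and so \eqref{inner} is solvable.

\emph{The first instability.} Along the branch, $\mu$ passes from a negative value to $D^{1/2}>2\omega$. Let $D_2$ be the first value at which $\mu=2\omega$. By Lemma \ref{spec}, $\Re\Lambda>0$ there. Let $D_H<D_2$ be the infimum of the values of $D$ at which $\cL$ has an eigenvalue with positive real part.

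At $D_H$ there is an eigenvalue on the imaginary axis, so $\mu\ge0$ by \eqref{energy}. By Lemma \ref{spec}, the only such eigenvalues are a simple pair $\pm i\Omega$, and $\Omega/\omega\to1$. Equations \eqref{crit} and \eqref{omega} now give \eqref{law} and \eqref{freq}.

Near $D_H$ the function $\Re\Lambda(D)$ is analytic. It is nonpositive to the left of $D_H$, and it takes positive values arbitrarily close to $D_H$ on the right. It therefore has an isolated zero of odd order and changes sign from negative to positive. With Lemma \ref{lyap}, this proves (ii).

For $D_0\le D\le D_H$, either the spectrum lies in the open left half-plane, or a simple pair lies on the axis and $\Re\Gamma<0$. In both cases the filament is asymptotically stable, in the second by reduction to the center manifold \cite{Henry}. This proves (i).

\emph{The periodic orbit.} For $D$ near $D_H$, the center manifold is locally attracting. In polar coordinates its normal form is
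\[
\dot\rho=\rho\big(\Re\Lambda+\rho^2\Re\Gamma+O(\rho^3)\big),\qquad \dot\vartheta=\Im\Lambda+O(\rho^2).
\]
Let $\Pi$ be the return map. The function $\Pi(\rho)/\rho$ equals $\exp(2\pi\Re\Lambda/\Im\Lambda)$ at $\rho=0$. Its derivative is $(4\pi\Re\Gamma/\Omega+o(1))\rho$ as $(\rho,D)\to(0,D_H)$, which is negative for small $\rho>0$.

So whenever $\Re\Lambda>0$ there is exactly one small positive fixed point. It satisfies $\rho^2\sim\Re\Lambda/|\Re\Gamma|$, and its multiplier lies in $(0,1)$. This argument does not require a nonzero crossing speed. The critical eigenfunctions are even, so the same construction applies among even functions, and uniqueness shows that the orbit is even. This proves (iii).
\end{proof}

\section{Summary}

We have proved that the strained FitzHugh--Nagumo filament begins to oscillate through a supercritical Hopf bifurcation, for all excitable parameters $a,\gamma$ with $a<1/2$ and all sufficiently small $\epsilon$. The threshold is reached when the transit time from the edge of the filament to its center matches the duration of the excited phase. The oscillation originates in a central layer governed by \eqref{inner}, and its frequency in reaction-time units scales as $\epsilon^{5/9}$.

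For the parameters of \cite{HLN}, namely $a=1/4$, $\gamma=3$ and $\epsilon=10^{-3}$, Simpson's rule with four intervals in \eqref{T} gives $T\approx0.128$. Dropping the $o(1)$ term in \eqref{law} then gives $\Da_H\approx73.5$. This is within about $5\%$ of the value $77.1$ reported there, with no fitted constant. The comparison is only a consistency check, since our proof does not give a numerical value for $\epsilon_0$.

Some questions remain open. We have shown that $\Re\Lambda$ vanishes to odd order at $D_H$, but not that this order is one. The collapse of the oscillation at finite amplitude is not treated here, nor are the strongly two-humped and asymmetric branches found in \cite{HLN}.

\begin{thebibliography}{99}
\bibitem{N01} Z. Neufeld, Excitable media in a chaotic flow, Phys. Rev. Lett. 87 (2001) 108301.
\bibitem{NLHP} Z. Neufeld, C. L\'opez, E. Hern\'andez-Garc\'{\i}a, O. Piro, Excitable media in open and closed chaotic flows, Phys. Rev. E 66 (2002) 066208.
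\bibitem{HLN} E. Hern\'andez-Garc\'{\i}a, C. L\'opez, Z. Neufeld, Filament bifurcations in a one-dimensional model of reacting excitable fluid flow, arXiv:nlin/0302040 (2003).
\bibitem{MG} S. N. Menon, G. A. Gottwald, On bifurcations in a chaotically stirred excitable medium, Physica D 238 (2009) 461.
\bibitem{CG} S. M. Cox, G. A. Gottwald, A bistable reaction--diffusion system in a stretching flow, Physica D 216 (2006) 307.
\bibitem{Y} E. Yanagida, Mini-maximizers for reaction-diffusion systems with skew-gradient structure, J. Differential Equations 179 (2002) 311.
\bibitem{NF} Y. Nishiura, H. Fujii, Stability of singularly perturbed solutions to systems of reaction-diffusion equations, SIAM J. Math. Anal. 18 (1987) 1726.
\bibitem{NM} Y. Nishiura, M. Mimura, Layer oscillations in reaction-diffusion systems, SIAM J. Appl. Math. 49 (1989) 481.
\bibitem{KS} G. Karali, C. Sourdis, Radial and bifurcating non-radial solutions for a singular perturbation problem in the case of exchange of stabilities, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 29 (2012) 131.
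\bibitem{A} B. Ambrosio, Hopf bifurcation in an oscillatory-excitable reaction-diffusion model with spatial heterogeneity, arXiv:1608.03967 (2016).
\bibitem{PS} M. Pelz, A. Scheel, Oscillations in a scalar differential equation coupled to a diffusive field, arXiv:2604.01135 (2026).
\bibitem{Henry} D. Henry, Geometric Theory of Semilinear Parabolic Equations, Lecture Notes in Mathematics 840, Springer, 1981.
\bibitem{FM} P. C. Fife, J. B. McLeod, The approach of solutions of nonlinear diffusion equations to travelling front solutions, Arch. Rational Mech. Anal. 65 (1977) 335.
\bibitem{Kuz} Yu. A. Kuznetsov, Elements of Applied Bifurcation Theory, 3rd ed., Springer, 2004.
\end{thebibliography}

\end{document}
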